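\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uX}{\underline{X}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Amplified pulses beyond breaking in nonlinear geometric optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weakly stable hyperbolic boundary problem, a source of amplitude $\eps^2$ and width $\eps$ produces a pulse of amplitude $\eps$, whose profile solves a Burgers equation on the boundary. Coulombel and Williams justified this description while the profile is smooth. The interest of the theory, since the work of Majda and Rosales on Mach stems, lies in what happens when the profile breaks.

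We continue the exact solution past the breaking time, for linear $N\times N$ systems in a half-plane with a nonlinear boundary condition and a supersonic boundary wave. Starting from a smooth source, the trace of the solution develops a shock that satisfies Lax's inequalities. The solution exists on an interval independent of $\eps$, as long as the entropy solution of the Burgers equation has a single shock, and it is asymptotic to the approximation built from that entropy solution. The boundary equation is nonlocal at principal order. We treat it as a system of infinitely many conservation laws with one isolated characteristic field.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the fate of an amplified pulse after it breaks. In the half-plane $\{(y,x_2):x_2>0\}$, consider the $N\times N$ problem
\begin{align}\label{pb}
\begin{split}
&(a)\; L(\partial)v:=\partial_tv+B_1\partial_yv+B_2\partial_{x_2}v=0,\\
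&(b)\; \phi(v)=\eps^2\,G\big(t,y,\tfrac y\eps\big)\ \text{ on }x_2=0,\\
&(c)\; v=0\ \text{ in }t<0.
\end{split}
\end{align}
The $B_j$ are constant real matrices, $\phi$ is smooth with $\phi(0)=0$, and $G(t,y,\theta)$ is smooth with compact support. We assume that the uniform Lopatinskii condition fails at the frequency of the source, in the hyperbolic region. Coulombel and Williams \cite{CW1} proved that the solution is then of size $\eps$ rather than $\eps^2$. Its trace is close to $\eps\,\ua(t,y/\eps)\,e$, where $e$ is a fixed vector and $\ua$ solves a Burgers equation. Their theorem holds on an interval where $\ua$ is smooth. A nonzero pulse profile, however, breaks at some finite time $T_*$. This raises two questions.

\medskip
(1) Does the exact solution continue to a time $T>T_*$ independent of $\eps$, and what singularity does it carry?

(2) Is it still described by geometric optics, with $\ua$ taken to be the entropy solution?
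\medskip

Breaking is the reason amplification was first studied. Majda and Rosales \cite{MR} proposed it as the mechanism by which a Mach stem appears on a smooth shock front. Artola and Majda \cite{AM} used it to explain the kinks of supersonic vortex sheets. Both arguments are formal. Amplification was justified for linear problems in \cite{CG}, and for semilinear wavetrains and pulses in \cite{CGW,CW1}. For quasilinear problems, smooth approximate solutions are built in \cite{CW2}, and obstacles to their stability are studied in \cite{W,Kil}. The steady Mach configurations of \cite{C2} contain the singularity from the start. To our knowledge, no solution of a problem of this kind has been continued through the formation of a discontinuity.

For shocks that form in the interior of a fluid, the corresponding question is the shock development problem; see Lebaud \cite{Le}, Kong \cite{Ko}, Christodoulou \cite{Ch} and Buckmaster, Drivas, Shkoller and Vicol \cite{BDSV}. Geometric optics past breaking was justified in one space dimension by DiPerna and Majda \cite{DM}. These results do not apply here. The interior equation is linear, and the shock is created by a boundary equation that is nonlocal at principal order.

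We answer both questions affirmatively, under the assumptions below.

\subsection{Assumptions}

\begin{assumption}\label{A1}
For $(\eta,\omega)\in\R^2\setminus0$, the eigenvalues of $\eta B_1+\omega B_2$ are real and semisimple, with constant multiplicities. The matrix $B_2$ is invertible and has $p$ positive eigenvalues, $1\le p\le N-1$. The function $\phi$ takes values in $\R^p$, and $B:={\rm d}\phi(0)$ has rank $p$.
\end{assumption}

For $\zeta=(\tau-i\gamma,\eta)$, set $\cA(\zeta):=-iB_2^{-1}((\tau-i\gamma)I+\eta B_1)$. We recall three facts \cite{K,Met,BS}.
\begin{itemize}
\item For $\gamma>0$, the stable subspace $\E^s(\zeta)$ of $\cA(\zeta)$ has dimension $p$. It extends continuously to $\gamma=0$, $\zeta\ne0$.
\item A real frequency is \emph{hyperbolic} if $\cA(\zeta)$ is diagonalizable with imaginary eigenvalues. At such a frequency, $\E^s(\zeta)=\E^s(-\zeta)$ is the sum of the eigenspaces with incoming group velocity.
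\item If the Laplace--Fourier transform of $v_0(t,y)$ takes values in $\E^s$, then $v:=e^{x_2\cA}v_0$ solves \eqref{pb}(a). By Kreiss' symmetrizer,
\begin{equation}\label{kreiss}
\gamma\,|e^{-\gamma t}v|^2_{L^2}\le C\,|e^{-\gamma t}v_0|^2_{L^2}.
\end{equation}
\end{itemize}

\begin{assumption}\label{A2}
The Lopatinskii determinant $\det B|_{\E^s(\zeta)}$ vanishes in $\{\gamma\ge0\}$ only on the line $\{\gamma=\tau=0\}$. This line is hyperbolic, and the root is simple in $\tau$.
\end{assumption}

Thus the problem is in the WR class of \cite{BRSZ}, with one bad line. Any bad line $\tau+v_0\eta=0$ is brought to this position by replacing $y$ with $y-v_0t$. We call $s:=-(\tau-i\gamma)/\eta$ the \emph{speed} of $\zeta$. The next assumption says that the boundary wave outruns every nonhyperbolic frequency.

\begin{assumption}\label{A3}
There are $0<s_0<s_1$ such that every real frequency whose speed lies outside $I:=[-s_1,-s_0]$ is hyperbolic.
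\end{assumption}

The inverse of $B|_{\E^s}$ depends only on $s$. It is holomorphic for ${\rm Im}\,s\neq0$, and its two boundary values agree at hyperbolic speeds. Hence
\begin{equation}\label{defk}
-(B|_{\E^s})^{-1}=\frac{e\otimes b}{s}+k(s),
\end{equation}
where $k$ is holomorphic on the Riemann sphere minus $I$, and continuous up to each side of $I$. The vectors $e\in\R^N$ and $b\in\R^p$ are real, and $e$ spans $\ker B\cap\E^s(0,1)$.

\begin{assumption}\label{A4}
There holds $b\cdot{\rm d}^2\phi(0)(e,e)\ne0$. We rescale $e$ and $b$ so that this number is $1$.
\end{assumption}

\begin{rem}
The simplest example is the wave equation in the form $B_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $B_2=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, with $\phi(v)=v_1-F(v_2)$. Here $\E^s$ is spanned by $(1,w)$, where $2s=w+1/w$ and $|w|\le1$. The nonhyperbolic speeds fill $[-1,1]$, and the determinant is $1-F'(0)w$. So all four assumptions hold, in a moving frame, if $F(0)=0$, $F'(0)>1$ and $F''(0)\ne0$. Whenever the nonhyperbolic speeds form one interval, as for the linearized Euler equations with subsonic normal flow, Assumption \ref{A3} follows from Assumption \ref{A2} up to the change $y\to-y$.
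\end{rem}

\subsection{Main result}

Fix $T_0>1$, and let $G$ be supported in $0<t<T_0-1$. The profile $\ua(t,\theta)$ is the entropy solution of
\begin{equation}\label{burgers}
\partial_t\ua+\partial_\theta(\ua^2/2)=\partial_\theta\big(b\cdot G(t,0,\theta)\big),\qquad \ua=0\text{ in }t<0.
\end{equation}
We start from the following special case of the result of Coulombel and Williams.

\begin{theo}[{\cite[Remark 1.13, Theorems 1.14 and 4.10]{CW1}}]\label{CW}
Make Assumptions \ref{A1} and \ref{A2}, and let $G$ be small enough in a Sobolev norm of high order. For small $\eps$, problem \eqref{pb} has a solution $v=\eps U_\eps(t,y,x_2,y/\eps)$ in $t\le T_0$. As $\eps\to0$, $U_\eps|_{x_2=0}$ converges in $H^8(\{t<T_0\}\times\R^2_{y,\theta})$ to ${\bf a}(t,y,\theta)\,e$. For each $y$, ${\bf a}$ is the smooth solution of \eqref{burgers} with $G(t,y,\theta)$ in place of $G(t,0,\theta)$.
\end{theo}

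Set $a^0:=\ua(T_0,\cdot)\in C_c^\infty(\R)$. After $T_0$ the characteristics of $\ua$ are the lines $\theta=\xi+(t-T_0)a^0(\xi)$. If $a^0\neq0$, they first cross at time $T_*:=T_0+1/|\min (a^0)'|$.

\begin{assumption}\label{A5}
The minimum of $(a^0)'$ is attained at a single point, where $(a^0)'''>0$. The time $T>T_*$ is such that, for $T_*<t\le T$, the profile has a single shock $\theta=\uX(t)$, and
\[
1+(t-T_0)(a^0)'(\xi)>0\quad\text{for }\xi\le\xi^0_-(t)\text{ and for }\xi\ge\xi^0_+(t).
\]
Here $\xi^0_-(t)<\xi^0_+(t)$ label the two characteristics that enter the shock at time $t$.
\end{assumption}

The first condition is the usual nondegeneracy of breaking. It implies the second for $T$ close to $T_*$. The second holds for every $T$ if, in addition, $a^0$ is odd, convex and decreasing on some interval $(0,\theta_1)$, and nondecreasing on $(\theta_1,\infty)$.

Write $e=\sum_m e_m$, where $e_m\in\ker(B_1+\omega_mB_2)$ and the sum runs over the incoming modes. Let $\nu_m>0$ be the normal component of the corresponding group velocity. The approximate solution is
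\begin{equation}\label{uapp}
u^{app}_\eps:=\sum_m\ua\Big(t-\frac{x_2}{\nu_m},\frac{y+\omega_mx_2}{\eps}\Big)\,e_m .
\end{equation}
Its $L^2$ norm is of order $\sqrt\eps$. After $T_*$, each term has a jump across a surface that issues from the shock and enters the interior.

By a \emph{weak solution} of \eqref{pb} we mean an $L^2$ solution of (a) and (c) whose trace is bounded, square integrable, and satisfies (b) almost everywhere. For bounded $u$ and small $\eps$, the problem linearized at the state $\eps u$ has a boundary wave with real speed $\eps\,c(u)$; the function $c$ is constructed in Section \ref{simple}.

\begin{theo}\label{main}
Make Assumptions \ref{A1}--\ref{A4} and \ref{A5}, with $G$ as in Theorem \ref{CW}. For small $\eps$, the solution of Theorem \ref{CW} extends to a weak solution $v=\eps u_\eps$ of \eqref{pb} in $t\le T$. There are times $T_\eps\to T_*$ and $C^1$ curves $X_\eps:[T_\eps,T]\to\R$ such that the trace $u(t,\theta):=u_\eps(t,\eps\theta,0)$ has the following properties.

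(a) It is bounded uniformly in $\eps$, and is $C^1$ off the graph of $X_\eps$. Its gradient blows up as $t\uparrow T_\eps$.

(b) For $t>T_\eps$ it has limits $u_\pm(t)$ as $\theta\to X_\eps(t)\pm0$. With $C$ independent of $\eps$,
\[
C^{-1}(t-T_\eps)^{1/2}\le|u_--u_+|\le C(t-T_\eps)^{1/2},\qquad c(u_-)>X_\eps'>c(u_+).
\]
The jump $u_--u_+$ belongs to $\E^s(-\eps X'_\eps,1)$, that is, it is a sum of incoming modes.

(c) As $\eps\to0$, $X_\eps\to\uX$, and $u\to\ua\,e$ uniformly on every set at positive distance from the graph of $\uX$. In the interior,
\[
\eps^{-1/2}\,|u_\eps-u^{app}_\eps|_{L^2(\{t<T,\ x_2>0\})}\longrightarrow0 .
\]
\end{theo}

\begin{rem}
a) The source is smooth, is not adjusted with $\eps$, and has been switched off before $T_*$. The discontinuity is therefore spontaneous, as in the scenario of \cite{MR}.

b) The class of problems is narrower than that of \cite{CW1}: there are two space dimensions, no zero order term in the interior, and Assumption \ref{A3}. We do not treat the quasilinear Euler equations or the interaction of several shocks, and we do not prove uniqueness after $T_\eps$.
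\end{rem}

\subsection{Outline of the proof}

The trace solves a scalar conservation law whose flux involves the nonlocal operator $k(D)$; see \eqref{red}. This term is small, but it is not of lower order. Cauchy's formula writes $k(D)$ as a superposition of transport operators with speeds in $I$. The boundary problem then becomes a one-dimensional system with a continuum of slow waves and one fast wave.

We describe the trace by the amplitude $a$ of the fast wave and a sequence of remainders $r_m$ that measure the departure from a simple wave. Two identities make the construction possible. First, the $r_m$ are given by smoothing operators applied to entropy productions, in which the unbounded derivative $\partial_\theta a$ does not appear. Second, $a$ satisfies an equation that involves only derivatives along its own characteristics. Both are proved in Section \ref{boundary}. In Section \ref{exact} they lead to a fixed point problem without loss of derivatives. Section \ref{error} contains the error analysis, and the H\"older estimates are in Appendix \ref{holder}.

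The use of characteristic coordinates goes back to John \cite{J} and Alinhac \cite{Al}. The iteration on the shock curve is modelled on \cite{Le}. Our family of entropies is suggested by the kinetic formulation of \cite{LPT}.

\section{Analysis of the boundary equations}\label{boundary}

From now on we use the variables $(t,\theta)$, $\theta=y/\eps$, and write $G$ for $G(t,\eps\theta,\theta)$. All functions are defined up to a fixed final time and vanish before a fixed initial time. Constants $C$ do not depend on $\eps$ or on the indices $m,n$. We fix $\alpha:=1/4$.

\subsection{The boundary operators}

By Cauchy's formula,
\[
k(s)=k(\infty)+\int_I\frac{\mu(w)}{w-s}\dd w,
\]
where the matrix $\mu$ is real, H\"older continuous on $\R$ and supported in $I$ (Lemma \ref{mu}). For $n\ge-1$, define
\[
J_nf(t,\theta):=\int_I\mu(w)\Big(\frac\eps w\Big)^{n+1}\int_0^\infty f\Big(t-t',\theta-\frac{wt'}\eps\Big)\dd t'\dd w .
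\]
Set $K_n:=\partial_\theta J_n$ for $n\ge0$, and $K_{-1}:=\eps k(\infty)+\partial_\theta J_{-1}$. The symbol of $K_{-1}$ is $k_\eps(s):=\eps k(\eps s)$, where $s$ is now the speed in the variables $(t,\theta)$. Write $k_\eps(s)=\sum_{n\ge0}k_ns^n$. The inner integral in $J_n$ inverts $\partial_t+(w/\eps)\partial_\theta$, so
\begin{equation}\label{ids}
\partial_\theta J_n=K_n,\qquad \partial_tJ_n=k_n-K_{n-1},\qquad |k_n|\le(C\eps)^{n+1}\qquad(n\ge0).
\end{equation}
The symbol of $\partial_\theta J_n$ is $\eps^{n+2}$ times the Cauchy integral of $\mu(w)w^{-n-1}$. Hence $K_n$ has norm at most $(C\eps)^{n+2}$ on $L^2$. The values of $J_nf$ and $K_nf$ near a point depend only on $f$ near the \emph{backward cone}
\[
\cC(t,\theta):=\{(t-t',\theta-wt'/\eps):t'\ge0,\ w\in I\}.
\]
This cone opens towards large $\theta$, with slope at least $s_0/\eps$.

For $m\geq -1$ and any sequence with $|f_n|\le C^{n+1}$, a telescoping sum based on \eqref{ids} gives
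\begin{equation}\label{tele}
K_mf_0=\sum_{n\ge0}k_{m+1+n}f_n-\sum_{n\ge0}J_{m+1+n}(\partial_tf_n+\partial_\theta f_{n+1}).
\end{equation}

\subsection{The reduced system}

Let $q(u):=\eps^{-2}(\phi(\eps u)-\eps Bu)$. This is smooth in $(\eps,u)$, and $b\cdot q(ae)=a^2/2$ when $\eps=0$. With $\cN:=q(u)-G$, the boundary condition reads $Bu=-\eps\cN$. By \eqref{defk}, the trace of a solution of the linear interior equation satisfies
\begin{equation}\label{red}
u=ae+K_{-1}\cN,\qquad \partial_ta+\partial_\theta(b\cdot\cN)=0,
\end{equation}
for a scalar function $a$. This applies in particular to the solution of Theorem \ref{CW}, by uniqueness and causality for the linear problem $(L(\partial),B)$ \cite{C1}. The converse is proved in Section \ref{error}.

\subsection{Simple waves and remainders}\label{simple}

For $u$ in a bounded set and small $\eps$, the implicit function theorem solves
\[
R=e+k_\eps(c)\,q'(u)R,\qquad c=b\cdot q'(u)R
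\]
for smooth functions $R(u)=e+O(\eps)$ and $c(u)$. By \eqref{defk}, $R$ lies in $\E^s$ at speed $\eps c$, and ${\rm d}\phi(\eps u)R=0$. So $c$ is the speed in Theorem \ref{main}.

For bounded $a$ and $|r|\le1$, let $u(a,r)$ solve $\partial_au=R(u)$, $u(0,r)=r$. We write $c(a,r)$ for $c(u(a,r))$; then $c(a,0)=a$ when $\eps=0$. Set
\[
Q(a,r):=q(u(a,r)),\qquad Q_n(a,r):=\int_0^a(c^n\,\partial_aQ)(a',r)\dd a'\quad(n\ge0).
\]
The derivatives of $Q_n$ of any fixed order are $O(C^{n+1})$, and
\begin{equation}\label{curve}
u(a,r)=ae+r+\sum_{n\ge0}k_nQ_n,\qquad Q=Q_0+q(r),\qquad \partial_a(b\cdot Q)=c .
\end{equation}

Given functions $a$ and $r$ of $(t,\theta)$, define the \emph{entropy productions}
\[
E_n:=\partial_tQ_n(a,r)+\partial_\theta Q_{n+1}(a,r).
\]
Put $r_{-1}:=r$, and consider the equations
\begin{equation}\label{star}
r_m=K_m(q(r)-G)-\sum_{n\ge0}J_{m+1+n}E_n,\qquad m\ge-1 .
\end{equation}
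By \eqref{tele} and \eqref{curve}, the right side equals $K_m\cN-\sum_nk_{m+1+n}Q_n$, with $u=u(a,r)$. So the equation for $m=-1$ is equivalent to the first equation of \eqref{red}. The others define $r_m$ for $m\ge0$.

Let $D:=\partial_t+c(a,r)\partial_\theta$. Where $a$ and $r$ are $C^1$,
\begin{equation}\label{En}
E_n=c^n\partial_aQ\;Da+\partial_rQ_n\,Dr+(\partial_rQ_{n+1}-c\,\partial_rQ_n)\,\partial_\theta r ,
\end{equation}
and, if $G=0$, the second equation of \eqref{red} reads
\begin{equation}\label{cons}
Da+b\cdot\partial_rQ\,\partial_\theta r=0 .
\end{equation}
Integrating \eqref{cons} along characteristics would lose a derivative of $r$. The next proposition avoids this.

\begin{prop}\label{char}
There are smooth functions $\lambda_m(a,r)$, $m\ge-1$, whose derivatives of any fixed order are $O(C^{m+2})$, with the following property. Suppose that \eqref{star} holds. Consider an open set where $G=0$, the functions $a$ and $r_m$ are $C^1$, and $|\nabla r_m|\le(C\eps^{1/2})^{m+2}$. On this set, \eqref{cons} is equivalent to
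\begin{equation}\label{Da}
Da=\sum_{m\ge-1}\lambda_m(a,r)\,Dr_m .
\end{equation}
\end{prop}

\begin{proof}
For $m\ge0$, \eqref{ids} gives $\partial_tK_m+\partial_\theta K_{m-1}=k_m\partial_\theta$ and $\partial_tJ_{m+1+n}+\partial_\theta J_{m+n}=k_{m+1+n}$. So on the given set, \eqref{star} implies the local equations
\[
\partial_tr_m+\partial_\theta r_{m-1}=k_m\,q'(r)\partial_\theta r-\sum_{n\ge0}k_{m+1+n}E_n .
\]
Multiply by $c^m$ and sum over $m\ge0$. The left side becomes $\partial_\theta r+\sum_{m\ge0}c^mDr_m$. On the right we insert \eqref{En}. There the coefficient of $\partial_\theta r$ is $O(\eps)$, and those of $Da$ and $Dr$ are $O(\eps^2)$. We can therefore solve for $\partial_\theta r$:
\[
\partial_\theta r=P\,Da+\sum_{m\ge-1}P_m\,Dr_m,\qquad P=O(\eps^2),\quad P_m=O(C^{m+2}),
\]
with coefficients that are smooth in $(a,r)$. Substituting into \eqref{cons} gives \eqref{Da}, with $\lambda_m:=-(1+b\cdot\partial_rQ\,P)^{-1}\,b\cdot\partial_rQ\,P_m$.
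\end{proof}

\begin{lem}\label{cone}
Let $u=u(a,r)$ solve \eqref{red}. If $(a,r)$ is $C^1$ and $G=0$ near a backward cone $\cC$, then all the $r_m$ vanish in $\cC$.
\end{lem}

\begin{proof}
By \eqref{En} and \eqref{cons}, $|E_n|\le C^{n+1}|\nabla r|$ in $\cC$. Differentiate \eqref{star} for $m=-1$. The cone $\cC$ contains the backward cone of each of its points, so the $L^2$ bounds give $|\nabla r|_{L^2(\cC)}\le C\eps\,|\nabla r|_{L^2(\cC)}$. These norms are finite, because $r$ vanishes in the past. Hence $r=0$ and $E_n=0$ in $\cC$, and \eqref{star} gives $r_m=0$.
\end{proof}

\section{The exact solution}\label{exact}

\subsection{The solution before breaking}

Once the source is off, the part of the solution that carries the pulse is an exact simple wave. This is where Assumption \ref{A3} enters.

\begin{lem}\label{past}
The trace of the solution of Theorem \ref{CW} has the form $u(a,r)$, where $(a,r)$ is bounded in $C^5$. Moreover:

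(a) $a\to\ua$ in $C^5$ and in $L^\infty_tL^2_\theta$ on $\{t\le T_0\}$;

(b) $|r_m|_{C^{1,\alpha}}\le(C\eps)^{m+2}\eps^{-\alpha}$;

(c) there is $\Theta_0$ such that $G$ and all the $r_m$ vanish for $\theta\ge\Theta_0$. For any fixed $\Theta'$ and small $\eps$, they also vanish for $T_0-\frac12\le t\le T_0$, $\theta\ge-\Theta'$.
\end{lem}

\begin{proof}
By Sobolev embedding, the trace $U_\eps(t,\eps\theta,0,\theta)$ is bounded in $C^6$, and converges to $\ua e$ in $C^5$ and in $L^\infty_tL^2_\theta$. By Lemma \ref{global} and the $L^2$ bound for $K_{-1}$, applied also to derivatives, $K_{-1}\cN$ tends to zero in these norms. This gives (a). The first equation of \eqref{curve} then determines $r$. Part (b) follows from Lemma \ref{global} and the formula $r_m=K_m\cN-\sum_n k_{m+1+n}Q_n$. The backward cones of the points in (c) miss the support of $G$, so Lemma \ref{cone} applies.
\end{proof}

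For $\eps>0$ let $a^\eps:=a(T_0,\cdot)$, and for $\eps\ge0$ let $c^\eps:=c(a^\eps,0)$. Then $c^\eps\to c^0=a^0$ in $C^5(\R)$. So $(c^\eps)'$ has a unique, nondegenerate minimum. Let $T_\eps:=T_0+1/|\min(c^\eps)'|$.

We translate $t$ and $\theta$, by amounts that converge as $\eps\to0$, so that $T_\eps$ becomes $0$ and the minimum is at $\xi=0$. The time $T_0$ becomes $t_0=t_0(\eps)<0$. The lines
\[
y^\eps(t,\xi):=\xi+(t-t_0)\,c^\eps(\xi)
\]
then satisfy $\partial_\xi y^\eps(0,0)=\partial^2_\xi y^\eps(0,0)=0$. Assumption \ref{A5} is open with respect to $T$. We may therefore fix $T'$, strictly larger than the translated final time, up to which it holds for the profile.

We recall the classical description of the profile's shock. For some $\beta,\beta'>0$,
\[
y^0(t,\xi)-y^0(t,0)=\beta\xi^3-\beta't\xi+O(\xi^4+|t|\xi^2).
\]
Set $\Gamma^0(t):=\uX(t)-y^0(t,0)$ and $w^0_\pm(t):=t^{-1/2}\xi^0_\pm(t)$. As $t\downarrow0$, the equal area rule gives $w^0_\pm\to\pm(\beta'/\beta)^{1/2}$ and $(\Gamma^0)'=o(t^{1/2})$. Also $\pm(\xi^0_\pm)'\ge C^{-1}t^{-1/2}$ on $(0,T']$.

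It follows that, for some small $\delta_1>0$,
\begin{equation}\label{jac0}
\partial_\xi y^0\ge C^{-1}\min(1,\xi^2+|t|)\quad\text{on }\cD_\pm ,
\end{equation}
where $\cD_\pm:=\{t_0\le t\le0\}\cup\{0<t\le T',\ \pm(\xi-\xi^0_\pm(t))\ge-\delta_1t^{1/2}\}$. For small $\delta_1$, both sets are preserved when $t$ decreases. Finally, the function
\[
\Lambda(t):=\frac12\sum_\pm\frac{(a^0)'(\xi^0_\pm(t))}{\partial_\xi y^0(t,\xi^0_\pm(t))}
\]
satisfies $t\Lambda(t)\to-1/2$. We fix $M$ such that $|\Lambda|\le\frac3{4t}+\frac M2$ on $(0,T']$, and put $\varpi(t):=t^{3/2}e^{Mt}$. Then
\begin{equation}\label{weight}
|\Lambda|\,\varpi\le\tfrac12\varpi',\qquad \varpi'\ge t^{1/2}.
\end{equation}

\subsection{The iteration set}

Fix $W>1+\sup|w^0_\pm|$ and $S>1+W\sqrt{T'}$. Fix $\Theta\ge3$ such that $y^\eps(t,\xi)-y^\eps(t,0)\ge-\Theta$ for $\xi\ge-S$ and $t_0\le t\le0$. For a function $g$ on $(0,T']$, set
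\[
\langle g\rangle_1:=\sup_{0<\ell\le T'}|g(\ell\,\cdot)|_{C^1[1/2,1]},\qquad
\langle g\rangle_{1,\alpha}:=\sup_{0<\ell\le T'}|g(\ell\,\cdot)|_{C^{1,\alpha}[1/2,1]} .
\]
A function on $t\le T'$ that vanishes for $t\le0$ is in $C^{1,\alpha}$ if and only if $\langle t^{-1-\alpha}g\rangle_{1,\alpha}$ is finite, and the two norms are equivalent.

\begin{defn}\label{set}
Given $\delta$, $M_1$, $M_2$, let $\cS$ be the set of $(\Gamma,A,V,(r_m)_{m\ge-1})$ with the following properties.

(S1) $\Gamma$ is $C^1$ on $t\le T'$ and vanishes for $t\le0$. For $t>0$,
\[
|\Gamma'-(\Gamma^0)'|\le\delta\varpi',\qquad\langle t^{-1/2}\Gamma'\rangle_1\le M_1,\qquad\langle t^{-1/2}\Gamma'\rangle_{1,\alpha}\le M_2 .
\]
We put $X(t):=y^\eps(t,0)+\Gamma(t)$, $h:=\theta-X(t)$, and $H:={\bf 1}_{\{h<0\}}$.

(S2) $A$ and $V$ are functions on $[t_0,T']\times\R_\xi$ with
\[
|A-a^\eps|_{C^{1,\alpha}}+|V-c^\eps|_{C^{1,\alpha}}\le\eps^{1/4}.
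\]
Moreover $A=a^\eps$ at $t=t_0$, and $(A,V)=(a^\eps,c^\eps)$ on $\{t\le0,\ \xi\ge-S\}$. We put $Y(t,\xi):=\xi+\int_{t_0}^tV\dd t'$.

(S3) Each $r_m$ is a function of $(t,h)$, $t\le T'$, whose $C^{1,\alpha}$ norm on each side of $h=0$ is at most $\eps^{(m+2)/2}$. It agrees with the function of Lemma \ref{past} for $t\le t_0$. It vanishes on
\[
Z:=\{t_0\le t\le0,\ h\ge-\Theta\}\cup\{t\ge0,\ h>0\}.
\]
\end{defn}

Here $X$ is the shock curve, $Y$ is the family of characteristics behind it, and $A$ and $V$ are the amplitude and the speed along these characteristics.

For $t\ge t_0$, let $r^-_m$ equal $r_m$ for $h<0$, and $\chi(h)(3r_m(t,-h)-2r_m(t,-2h))$ for $h\ge0$. The cutoff $\chi$ equals $1$ near $0$ and vanishes for $h\ge1$. Then $r^-_m$ is $C^{1,\alpha}$ across $h=0$, and $r^-_m=r_m$ for $t_0\le t\le0$.

The constants are chosen in the order $M_1$, $M_2$, $\delta$, $\eps$. Below, $o(1)$ tends to zero with $\eps$, uniformly in $t$ and on $\cS$.

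\subsection{Characteristics and the shock curve}

\begin{lem}\label{geom}
Let $\delta$, and then $\eps$, be small. For each element of $\cS$ there are labels $\xi_\pm(t)$, $0<t\le T'$, with $Y(t,\xi_-)=y^\eps(t,\xi_+)=X(t)$ and
\begin{equation}\label{feet}
\xi_\pm-\xi^0_\pm=\frac{\Gamma-\Gamma^0}{\partial_\xi y^0(t,\xi^0_\pm)}+\big(O(\delta^2)+o(1)\big)t^{1/2}.
\end{equation}
The relations
\begin{align*}
a(t,Y(t,\xi))&=A(t,\xi)&&\text{for $t_0\le t\le0$, or $t>0$ and $\xi\le\xi_-(t)$},\\
a(t,y^\eps(t,\xi))&=a^\eps(\xi)&&\text{for $t>0$ and $\xi\ge\xi_+(t)$}
\end{align*}
define a function $a$ on $[t_0,T']\times\R$. It is $C^1$ off the curve $\{t\ge0,h=0\}$, and uniformly bounded in $C^{1/3}$ on each side of $h=0$. Its one-sided limits $a_\pm(t)$ satisfy
\begin{equation}\label{apm}
\begin{gathered}
C^{-1}t^{1/2}\le a_--a_+\le Ct^{1/2},\\
\langle t^{-1/2}(a_\pm-a^\eps(0))\rangle_1\le C,\qquad \langle t^{-1/2}(a_\pm-a^\eps(0))\rangle_{1,\alpha}\le C(M_1).
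\end{gathered}
\end{equation}
The constants do not depend on $M_2$ or $\delta$, and only $C(M_1)$ depends on $M_1$.
\end{lem}

\begin{proof}
\textbf{1.)} For $t>0$ and $|w|\le W$, set
\[
\cY(t,w):=t^{-3/2}\big(Y(t,t^{1/2}w)-y^\eps(t,0)\big).
\]
Define $\cY^\eps$ in the same way, with $y^\eps$ in place of $Y$. By (S2), for $\xi\ge-S$ and $t>0$,
\begin{equation}\label{small}
|A-a^\eps|+|V-c^\eps|+|\partial_\xi(Y-y^\eps)|\le C\eps^{1/4}t,\qquad |Y-y^\eps|\le C\eps^{1/4}t^2 .
\end{equation}
Recall that $y^\eps(0,\cdot)-y^\eps(0,0)$ vanishes to third order at $\xi=0$, and converges in $C^5$. So $\cY$ and $\cY^\eps$ differ from $\cY^0$ by $o(1)$ in $C^1_w$.

The function $\cY^0$ is bounded in $C^2_w$, and $\partial_w\cY^0(t,w^0_\pm)\ge C^{-1}$ by \eqref{jac0}. Also $t^{-3/2}|\Gamma-\Gamma^0|\le\delta e^{MT'}$. Hence the equations $\cY=t^{-3/2}\Gamma$ and $\cY^\eps=t^{-3/2}\Gamma$ have unique roots $w_-$ and $w_+$ near $w^0_-$ and $w^0_+$. Taylor's formula gives \eqref{feet} for $\xi_\pm:=t^{1/2}w_\pm$. In particular $(t,\xi_\pm)\in\cD_\pm$.

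\textbf{2.)} We have
\[
|\partial_\xi Y-\partial_\xi y^0|+|\partial_\xi y^\eps-\partial_\xi y^0|\le o(1)\min(1,\xi^2+|t|).
\]
For $\xi\ge-S$ this follows as in step 1, and for $\xi\le-S$ it follows from (S2). Thus \eqref{jac0} holds for $Y$ on $\cD_-$ and for $y^\eps$ on $\cD_+$. So $a$ is well defined, and is $C^1$ off the curve.

Let $(t,\xi)$ and $(t',\xi')$ lie in $\cD_-$, with $t'\le t$. Then $(t',\xi)\in\cD_-$, and
\[
\min(|\xi-\xi'|,|\xi-\xi'|^3)\le C|Y(t',\xi)-Y(t',\xi')|\le C\big(|t-t'|+|Y(t,\xi)-Y(t',\xi')|\big).
\]
This gives the $C^{1/3}$ bound behind the curve. The other side is treated in the same way.

\textbf{3.)} By \eqref{small} and \eqref{feet}, $t^{-1/2}(a_--a_+)$ differs by $O(\delta)+o(1)$ from the same quantity for the profile. The latter is bounded above and below.

For $0<\ell\le T'$, consider the functions
\[
\ell^{-3/2}\big(Y(\ell x,\ell^{1/2}w)-y^\eps(\ell x,0)\big),\qquad \ell^{-1/2}\big(A(\ell x,\ell^{1/2}w)-a^\eps(0)\big).
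\]
They are bounded in $C^{1,\alpha}$ on $\frac12\le x\le1$, $|w|\le W$. Indeed, their parts involving $y^\eps$ and $a^\eps$ are bounded by Taylor's formula. The remaining parts are bounded because $A-a^\eps$ and $V-c^\eps$ are bounded in $C^{1,\alpha}$ and vanish at $t=0$.

By (S1), $\langle t^{-3/2}\Gamma\rangle_1\le C$ and $\langle t^{-3/2}\Gamma\rangle_{1,\alpha}\le C(M_1)$. The implicit function theorem gives the same bounds for $t^{-1/2}\xi_\pm$. Composition then gives \eqref{apm}.
\end{proof}

Let $[f]$ denote the value ahead of the curve minus the value behind it. Ahead we have $r=0$; behind we write $r_-(t)$ for the limit of $r$. For $t>0$, define
\[
\sigma:=\frac{[b\cdot Q]}{[a]},\qquad \rho_n:=[Q_{n+1}]-\sigma[Q_n],\qquad \widetilde\Gamma(t):=\int_0^t(\sigma-c^\eps(0))\dd t' .
\]
We extend $\rho_n$ and $\widetilde\Gamma$ by zero to $t\le0$.

\begin{lem}\label{shock}
One can choose $M_1$ and $M_2$ so that, for small $\delta$ and then small $\eps$, both $\Gamma^0$ and $\widetilde\Gamma$ satisfy (S1). Moreover $|\rho_n|_{C^{1,\alpha}}\le C^{n+1}$, and
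\begin{equation}\label{lax}
c(a_-,r_-)>\sigma>c(a_+,0).
\end{equation}
\end{lem}

\begin{proof}
\textbf{1.)} Let $\sigma_0(a_+,a_-)$ be the mean value of $c(\cdot,0)$ between $a_+$ and $a_-$. By \eqref{curve},
\begin{equation}\label{sigma}
\sigma=\sigma_0(a_+,a_-)+\frac{F(a_-,r_-)\,r_-}{a_--a_+},
\end{equation}
with $F$ smooth. By (S3), $\langle t^{-1-\alpha}r_-\rangle_{1,\alpha}\le C\eps^{1/2}$. So the last term of \eqref{sigma} is $o(1)t^{1/2}$. Since $\partial_ac(a,0)=1+O(\eps)$, we obtain \eqref{lax}, and also
\[
\sigma-c^\eps(0)=\tfrac12\sum_\pm(a_\pm-a^\eps(0))+o(1)t^{1/2}.
\]
Insert \eqref{small} and \eqref{feet}, and subtract the Rankine--Hugoniot relation of the profile. This gives
\[
\widetilde\Gamma'-(\Gamma^0)'=\Lambda\,(\Gamma-\Gamma^0)+\big(O(\delta^2)+o(1)\big)t^{1/2}.
\]
By \eqref{weight}, the right side is at most $\delta\varpi'$ in modulus.

\textbf{2.)} We have $c^\eps(0)=\sigma_0(a^\eps(0),a^\eps(0))$. So \eqref{apm} and \eqref{sigma} give
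\[
\langle t^{-1/2}\widetilde\Gamma'\rangle_1\le C,\qquad\langle t^{-1/2}\widetilde\Gamma'\rangle_{1,\alpha}\le C(M_1).
\]
We choose $M_1$ larger than the first constant, and then $M_2$ larger than the second. The same computation for $\eps=0$, where $\widetilde\Gamma=\Gamma=\Gamma^0$, shows that $\Gamma^0$ satisfies these bounds.

\textbf{3.)} If $r_-=0$, then
\[
\rho_n=\int_{a_-}^{a_+}(c-\sigma_0)\,c^n\partial_aQ\,\big|_{r=0}\dd a' .
\]
Since $c-\sigma_0$ has mean zero, this is $[a]^3$ times a smooth function of $a_\pm$. In general, \eqref{sigma} shows that
\[
\rho_n=F_1\,[a]^3+F_2\,r_-+F_3(r_-,r_-)/[a],
\]
where the $F_i$ are smooth in $(a_+,a_-,r_-)$, with derivatives $O(C^{n+1})$. In the norm $\langle\cdot\rangle_{1,\alpha}$, the three terms carry the weights $t^{3/2}$, $t^{1+\alpha}$ and $t^{3/2+2\alpha}$. Hence $\langle t^{-1-\alpha}\rho_n\rangle_{1,\alpha}\le C^{n+1}$.
\end{proof}

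\subsection{The fixed point}

We now complete the definition of a map on $\cS$. The new curve is $\widetilde\Gamma$. With $R_m(t,\xi):=r^-_m(t,Y(t,\xi)-X(t))$, set
\begin{equation}\label{newA}
\widetilde A:=a^\eps+\sum_{m\ge-1}\int_{t_0}^t\lambda_m(A,R_{-1})\,\partial_tR_m\dd t',\qquad \widetilde V:=c(\widetilde A,R_{-1}).
\end{equation}
For $t\le t_0$, let $E^{reg}_n$ be the entropy production of the known solution. For $t\ge t_0$, define it off the curve by \eqref{En}, with $Da$ replaced by the right side of \eqref{Da}. The two definitions match at $t_0$ by Proposition \ref{char}. Set
\begin{equation}\label{newr}
\widetilde r_m:=K_m(q(r)-G)-\sum_{n\ge0}J_{m+1+n}E^{reg}_n+\sum_{n\ge0}K_{m+1+n}(H\rho_n).
\end{equation}
We regard $\widetilde r_m$ as a function of $(t,h)$, where $h$ is defined by the old curve $X$.

\begin{prop}\label{fixed}
For small $\delta$ and then small $\eps$, this map has a fixed point in $\cS$. The fixed point satisfies
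\begin{equation}\label{better}
|r_m|_{C^{1,\alpha}(\pm h>0)}\le(C\eps)^{m+2}\eps^{-\alpha},\qquad |A-a^\eps|+|V-c^\eps|\le C\eps^{3/4}.
\end{equation}
The function $u=u(a,r)$ solves \eqref{red} in the sense of distributions in $t<T'$.
\end{prop}

\begin{proof}
\textbf{1.) The set $\cS$.} It is convex. It is compact and metrizable for local $C^1$ convergence of each component, on each side of $h=0$, by Ascoli's theorem. It is nonempty: take $\Gamma=\Gamma^0$ and $(A,V)=(a^\eps,c^\eps)$, and extend the $r_m$ of Lemma \ref{past} past $t_0$ by a $C^1$ reflection in $t$ and a cutoff. For this extension we work in the variables $(t,h)$ and use only times close to $t_0$.

\textbf{2.) Condition (S2).} We have $|R_m|_{C^{1,\alpha}}\le C\eps^{(m+2)/2}$. For $C^1$ functions $\lambda$ and $R$,
\[
\partial_\xi\int_{t_0}^t\lambda\,\partial_tR\dd t'=\big(\lambda\,\partial_\xi R\big)\Big|_{t_0}^t+\int_{t_0}^t(\partial_\xi\lambda\,\partial_tR-\partial_t\lambda\,\partial_\xi R)\dd t',
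\]
as one sees by approximation. So no derivative is lost in \eqref{newA}:
\begin{equation}\label{boundA}
|\widetilde A-a^\eps|_{C^{1,\alpha}}+|\widetilde V-c^\eps|_{C^{1,\alpha}}\le\sum_m C^{m+2}|R_m|_{C^{1,\alpha}}\le C\eps^{1/2}.
\end{equation}
For $t\le0$ and $\xi\ge-S$, the characteristic stays in $Z$. There $R_m=0$, so $(\widetilde A,\widetilde V)=(a^\eps,c^\eps)$.

\textbf{3.) Condition (S3).} For $t\ge t_0$, $E^{reg}_n$ is a sum of smooth functions of $(a,r)$ times first derivatives of the $r_m$. By Lemmas \ref{past} and \ref{geom}, its $C^\alpha$ norm on each side of $h=0$ is at most $C^{n+1}$.

Next let $g_1:=\chi_1(h)q(r^-)$ for $t\ge0$, and $g_1:=0$ for $t\le0$. Here $\chi_1=1$ on $[-1,1]$ and $\chi_1$ is supported in $[-2,2]$. Then $g_1$ and $g_0:=q(r)-G-Hg_1$ are bounded in $C^{1,\alpha}$ across the curve.

We apply Proposition \ref{piece}(c) to the first and third terms of \eqref{newr}, using Lemma \ref{shock} for the third. We apply Proposition \ref{piece}(b) to the second. This gives
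\begin{equation}\label{boundr}
|\widetilde r_m|_{C^{1,\alpha}(\pm h>0)}\le(C\eps)^{m+2}\eps^{-\alpha}\le\eps^{(m+2)/2}.
\end{equation}

For $t\le t_0$, causality and \eqref{star} give $\widetilde r_m=r_m$. The curve $X$ has bounded slope. So the backward cone of a point of $Z$ stays in $Z$ while $t\ge t_0$, and then stays in the sets of Lemma \ref{past}(c). On all these sets $G$, $q(r)$, $E^{reg}_n$ and $H\rho_n$ vanish. Thus $\widetilde r_m=0$ on $Z$.

\textbf{4.) Continuity.} With Lemma \ref{shock}, steps 2 and 3 show that $\cS$ is mapped into itself. Take a convergent sequence in $\cS$. The maps $Y(t,\cdot)$ are strictly increasing on $\cD_-$, so $\xi_\pm$, $a$, $\sigma$ and $\rho_n$ converge pointwise. The sources in \eqref{newr} then converge boundedly almost everywhere. The operators $J_n$ have locally integrable kernels, so $\widetilde r_m$ converges in the sense of distributions. The same is true of $\widetilde\Gamma$, $\widetilde A$ and $\widetilde V$. By compactness, the images converge in $\cS$.

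The Schauder--Tychonoff theorem now gives a fixed point. The bounds \eqref{better} follow from \eqref{boundr} and \eqref{boundA}.

\textbf{5.) The equations.} At the fixed point, $X'=\sigma$ for $t>0$, and $\partial_tY=c(A,R_{-1})$. By \eqref{newA}, equation \eqref{Da} holds for $t_0<t\le0$ and behind the shock. It also holds ahead of the shock, where $r_m=0$ and $a$ is a simple wave.

Therefore, in the sense of distributions,
\[
E_n=E^{reg}_n+\rho_n\,\delta_{\{h=0\}}=E^{reg}_n-\partial_\theta(H\rho_n).
\]
The point $t=h=0$ contributes nothing, because the $Q_n$ are bounded. So \eqref{newr} is exactly \eqref{star}, and this gives the first equation of \eqref{red}.

By Proposition \ref{char}, the second equation of \eqref{red} holds off the shock. It holds across the shock because $X'=\sigma$. The equation also shows that $a$ is $C^1$ across $t=t_0$.
\end{proof}

\section{Error analysis}\label{error}

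We now prove Theorem \ref{main}. The number $\delta$ can be taken as small as we like, provided $\eps\le\eps_0(\delta)$, and the constants above do not depend on it. We let $\delta=\delta(\eps)$ tend to zero slowly.

\medskip
\textbf{1.) The trace.} The regularity in (a) follows from Lemma \ref{geom} and (S3). On the characteristic $\xi=0$, for $t<0$, we have $r=0$ and $\partial_\theta a=(a^\eps)'(0)/\partial_\xi y^\eps(t,0)$. This blows up as $t\uparrow0$.

The inequalities in (b) follow from \eqref{apm}, \eqref{lax} and the bound $|r_-|\le C\eps^{1/2}t^{1+\alpha}$. By Proposition \ref{piece}(a) and \eqref{red},
\[
[u]=[a]\,e+k_\eps(X')[q],\qquad X'[a]=b\cdot[q].
\]
By \eqref{defk}, such a vector lies in $\E^s$ at speed $\eps X'$. The case $X'=0$ follows by continuity.

Since $\delta\to0$, the curves converge. Also $Y-y^0$, $y^\eps-y^0$ and $A-a^0$ tend to zero uniformly. The H\"older bound for the labels in Lemma \ref{geom} then shows that $a\to\ua$ uniformly away from the shock. Finally $u-ae\to0$ uniformly, by \eqref{curve} and \eqref{better}.

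\medskip
\textbf{2.) Convergence of $a$ in $L^2$.} By Lemma \ref{cone}, all the $r_m$ vanish for $\theta\le-C/\eps$. So $A=a^\eps$ for $\xi\le-C'/\eps$. Take $\Theta''$ large, so that $\ua=0$ for $|\theta|\ge\Theta''-1$. By \eqref{better} and Lemma \ref{past}(a), for $t\ge t_0$,
\[
|a(t,\cdot)|_{L^2(|\theta|\ge\Theta'')}\le C|a^\eps|_{L^2(|\xi|\ge\Theta''-1)}+C\eps^{3/4}\eps^{-1/2}\longrightarrow0 .
\]
With step 1 and dominated convergence, $a\to\ua$ in $L^2(\{t<T'\})$. Likewise $r=O(\eps^{1/4})$ in $L^2$. So $u$ and $\cN$ are bounded in $L^2$.

\medskip
\textbf{3.) The interior solution.} We return to the original time variable. Let $\chi(t)$ equal $1$ for $t\le T$, and vanish before the end of the interval of existence. Set $\Psi:=-\int_0^tb\cdot\cN\dd t'$, so that $a=\partial_\theta\Psi$. Define, for all $t\in\R$,
\[
\widetilde\cN:=\chi\,\cN-\chi'\,\Psi\,b/|b|^2,\qquad \widetilde u:=\chi\,a\,e+K_{-1}\widetilde\cN .
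\]
Then $\partial_t(\chi a)+\partial_\theta(b\cdot\widetilde\cN)=0$. By \eqref{defk}, the transform of $\widetilde u(t,y/\eps)$ takes values in $\E^s$, and $B\widetilde u=-\eps\widetilde\cN$.

Let $u_\eps:=e^{x_2\cA}\,\widetilde u(t,y/\eps)$. By \eqref{kreiss}, it is square integrable in $t<T$ and vanishes for $t<0$. For $t\le T$ we have $\widetilde u=u$ and $\widetilde\cN=\cN$. So $\eps u_\eps$ is a weak solution of \eqref{pb}. For $t\le T_0$ it has the same trace as the solution of Theorem \ref{CW}, and hence coincides with it.

\medskip
\textbf{4.) Convergence in the interior.} We use $L^2$ norms with weight $e^{-t}$. By step 2, $\widetilde u\to\chi\ua e$.

For a scalar function $g(t,\theta)$, let $S_\eps g:=e^{x_2\cA}\,\Pi\,(g(t,y/\eps)e)$, where $\Pi$ is the orthogonal projection onto $\E^s$. Let $S^{app}_\eps g$ be given by \eqref{uapp} with $g$ in place of $\ua$. Both operators have norm $O(\sqrt\eps)$; for the first, use \eqref{kreiss}. By the same estimate, $u_\eps-S_\eps(\chi\ua)=o(\sqrt\eps)$.

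It remains to show that $(S_\eps-S^{app}_\eps)g=o(\sqrt\eps)$ for $g$ in a dense set. Take $g$ such that the Fourier transform of $e^{-t}g$ is compactly supported in $\{\eta\ne0\}$. The frequencies involved are $(\tau-i,\eta/\eps)$, whose speeds tend to $0$. So $\Pi e\to e$, and the spectral projectors of $\cA$ converge to those at $(0,1)$. The stable eigenvalues are
\[
\frac{i\omega_m\eta}{\eps}-\frac{1+i\tau}{\nu_m}+O(\eps).
\]
The first two terms give exactly $S^{app}_\eps$. Plancherel's theorem and dominated convergence complete the proof. \qed

\appendix
\section{H\"older estimates for the boundary operators}\label{holder}

\begin{lem}\label{mu}
There is $\vartheta\in(0,1)$ such that $\mu\in C^\vartheta(\R)$, $\mu'\in L^1(\R)$, and $|\mu'(\cdot+z)-\mu'|_{L^1}\le C|z|^\vartheta$. The same bounds hold for $\mu_n(w):=\mu(w)w^{-n-1}$, with constant $C^{n+2}$.
\end{lem}

\begin{proof}
In each half-plane, the stable spectral projector is an algebraic function of $s$, and so is $k$. Also $k$ is bounded. It therefore extends analytically across $I$ from either side, except at finitely many points. At those points it has Puiseux expansions with nonnegative exponents.

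Thus $\mu=(k(\cdot+i0)-k(\cdot-i0))/2\pi i$ is continuous, and $|\mu^{(j)}|\le Cd^{\vartheta-j}$ for $j=1,2$, where $d$ is the distance to these points. The bounds follow.
\end{proof}

\begin{lem}\label{global}
For $m\ge-1$ and $j\geq 0$, the operator $K_m$ has norm at most $(C\eps)^{m+2}\eps^{-\alpha}$ on $C^{j,\alpha}$.
\end{lem}

\begin{proof}
Since $K_m$ commutes with derivatives, we may take $j=0$. In the variables $(t/\eps,\theta)$, the operator $\partial_\theta J_m$ is $\eps^{m+2}$ times convolution with $\partial_\theta\Omega$, where
\[
\Omega(t,\theta):=t^{-1}\mu_m(\theta/t)\,{\bf 1}_{t>0}.
\]
This kernel is homogeneous of degree $-1$. Write $\Omega=\sum_{l\in\mathbb Z}\Omega_l$, with $\Omega_l:=2^{-l}\Omega_0(2^{-l}\,\cdot)$ and $\Omega_0$ supported in an annulus.

Let $P$ be a Schwartz function whose Fourier transform is supported in an annulus. For $l\le0$, put the derivative on $P$. For $l>0$, use Lemma \ref{mu} and $\int P=0$. This gives
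\[
|P*\partial_\theta\Omega_l|_{L^1}\le C^{m+2}\min(2^l,2^{-l\vartheta}).
\]
So $|P*\partial_\theta\Omega|_{L^1}\le C^{m+2}$, and by homogeneity this holds at every dyadic scale. By the Littlewood--Paley characterization of H\"older spaces, convolution with $\partial_\theta\Omega$ is bounded for the $C^\alpha$ seminorm on compactly supported functions.

Causality and finite propagation speed reduce the general case to this one, by an extension and a cutoff at scale $1/\eps$. Passing to the variables $(t/\eps,\theta)$ does not increase the seminorm, and passing back costs at most $\eps^{-\alpha}$. Finally, the seminorm controls the supremum, because the functions vanish in the past.
\end{proof}

The last estimate is a form of the transmission property. Let $X$ and $H$ be as in (S1). Let $\|\cdot\|_j$ be the sum of the $C^{j,\alpha}$ norms on the two sides of $h=0$.

\begin{prop}\label{piece}
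For $m\ge-1$ and $n\ge0$, the following hold, with $C$ depending on $M_2$.

(a) $\|K_mf\|_0\le(C\eps)^{m+2}\eps^{-\alpha}\|f\|_0$, and $[K_mf]=\sum_{l\ge0}k_{m+1+l}(X')^l[f]$.

(b) $\|J_nf\|_1\le(C\eps)^{n+1}\eps^{-\alpha}\|f\|_0$.

(c) If $g_0,g_1\in C^{1,\alpha}$ and $g_1=0$ for $t\le0$, then
\[
\|K_m(g_0+Hg_1)\|_1\le(C\eps)^{m+2}\eps^{-\alpha}\big(|g_0|_{C^{1,\alpha}}+|g_1|_{C^{1,\alpha}}\big).
\]
\end{prop}

\begin{proof}
\textbf{1.)} By extension and Lemma \ref{global}, it suffices to prove (a) for $f=Hg$ with $g\in C^\alpha$. Let $\partial_X:=\partial_t+X'\partial_\theta$, so that $\partial_XH=0$. Let $g^{(l)}:=(X')^lg$. By \eqref{tele},
\begin{equation}\label{trans}
K_m(Hg)=H\sum_{l\ge0}k_{m+1+l}\,g^{(l)}-\sum_{l\ge0}J_{m+1+l}\,\partial_X(Hg^{(l)}).
\end{equation}

Let $\bar g(t)$ be the restriction of $g^{(l)}$ to the curve. Choose $\psi\in C_c^\infty(0,\infty)$ with $\int\psi=0$ and $\int x\psi\dd x=1$. Set
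\[
f_1:=H\Big(g^{(l)}-\int x\psi(x)\,\bar g(t+hx)\dd x\Big),\qquad f_2:=H\int\psi(x)\,\bar g(t+hx)\dd x .
\]
Both functions vanish at $h=0$. So they are $C^\alpha$ across the curve, with norm at most $C^{l+1}|g|_{C^\alpha}$. In the variables $(t,h)$, the $t$-derivative of the first integral equals the $h$-derivative of the second. Hence
\[
\partial_X(Hg^{(l)})=\partial_tf_1+\partial_\theta(X'f_1+f_2).
\]
By \eqref{ids} and Lemma \ref{global}, the last sum in \eqref{trans} is $C^\alpha$ across the curve, with the required bound. This proves (a).

\textbf{2.)} Part (b) follows from (a) and \eqref{ids}, since $J_nf$ is Lipschitz and vanishes in the past.

\textbf{3.)} Multiplication by $X'$ is bounded on the space of $C^{1,\alpha}$ functions $g$ that vanish for $t\le0$. Indeed $X'\in C^{1/2}$, so only the product $\Gamma''g$ needs attention. On $\ell/2\le t\le\ell$, the function $\Gamma''$ has supremum $O(\ell^{-1/2})$ and $C^\alpha$ seminorm $O(\ell^{-1/2-\alpha})$. For $g$ the corresponding bounds are $O(\ell^{1+\alpha})$ and $O(\ell)$. So $\Gamma''g\in C^\alpha$.

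Thus $|(X')^lg_1|_{C^{1,\alpha}}\le C^{l}|g_1|_{C^{1,\alpha}}$. Now apply \eqref{trans} with $g=g_1$, noting that $\partial_X(Hg^{(l)})=H\partial_Xg^{(l)}$. Part (b) bounds the last sum, and Lemma \ref{global} handles $g_0$.
\end{proof}

\begin{thebibliography}{BDSV}

\bibitem[Al]{Al} S. Alinhac. \emph{Blowup for nonlinear hyperbolic equations}. Birkh\"auser, 1995.

\bibitem[AM]{AM} M. Artola, A. Majda. Nonlinear development of instabilities in supersonic vortex sheets. I. The basic kink modes. \emph{Phys. D} 28, 1987.

\bibitem[BRSZ]{BRSZ} S. Benzoni-Gavage, F. Rousset, D. Serre, K. Zumbrun. Generic types and transitions in hyperbolic initial-boundary-value problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 132, 2002.

\bibitem[BS]{BS} S. Benzoni-Gavage, D. Serre. \emph{Multidimensional hyperbolic partial differential equations}. Oxford University Press, 2007.

\bibitem[BDSV]{BDSV} T. Buckmaster, T. Drivas, S. Shkoller, V. Vicol. Simultaneous development of shocks and cusps for 2D Euler with azimuthal symmetry from smooth data. \emph{Ann. PDE} 8, 2022.

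\bibitem[Ch]{Ch} D. Christodoulou. \emph{The shock development problem}. European Mathematical Society, 2019.

\bibitem[C1]{C1} J.-F. Coulombel. Well-posedness of hyperbolic initial boundary value problems. \emph{J. Math. Pures Appl.} 84, 2005.

\bibitem[C2]{C2} J.-F. Coulombel. On the Mach stem configuration with shallow angle. \emph{Indiana Univ. Math. J.} 69, 2020.

\bibitem[CG]{CG} J.-F. Coulombel, O. Gu\`es. Geometric optics expansions with amplification for hyperbolic boundary value problems: linear problems. \emph{Ann. Inst. Fourier} 60, 2010.

\bibitem[CGW]{CGW} J.-F. Coulombel, O. Gu\`es, M. Williams. Semilinear geometric optics with boundary amplification. \emph{Anal. PDE} 7, 2014.

\bibitem[CW1]{CW1} J.-F. Coulombel, M. Williams. Amplification of pulses in nonlinear geometric optics. \emph{J. Hyperbolic Differ. Equ.} 11, 2014. Numbering as in arXiv:1308.6686.

\bibitem[CW2]{CW2} J.-F. Coulombel, M. Williams. The Mach stem equation and amplification in strongly nonlinear geometric optics. \emph{Amer. J. Math.} 139, 2017.

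\bibitem[DM]{DM} R. DiPerna, A. Majda. The validity of nonlinear geometric optics for weak solutions of conservation laws. \emph{Comm. Math. Phys.} 98, 1985.

\bibitem[J]{J} F. John. Formation of singularities in one-dimensional nonlinear wave propagation. \emph{Comm. Pure Appl. Math.} 27, 1974.

\bibitem[Kil]{Kil} C. Kilque. Transverse instability of high frequency weakly stable quasilinear boundary value problems. arXiv:2206.14447.

\bibitem[Ko]{Ko} D.-X. Kong. Formation and propagation of singularities for $2\times2$ quasilinear hyperbolic systems. \emph{Trans. Amer. Math. Soc.} 354, 2002.

\bibitem[K]{K} H.-O. Kreiss. Initial boundary value problems for hyperbolic systems. \emph{Comm. Pure Appl. Math.} 23, 1970.

\bibitem[Le]{Le} M.-P. Lebaud. Description de la formation d'un choc dans le $p$-syst\`eme. \emph{J. Math. Pures Appl.} 73, 1994.

\bibitem[LPT]{LPT} P.-L. Lions, B. Perthame, E. Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. \emph{J. Amer. Math. Soc.} 7, 1994.

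\bibitem[MR]{MR} A. Majda, R. Rosales. A theory for spontaneous Mach stem formation in reacting shock fronts. I. \emph{SIAM J. Appl. Math.} 43, 1983.

\bibitem[Met]{Met} G. M\'etivier. The block structure condition for symmetric hyperbolic systems. \emph{Bull. London Math. Soc.} 32, 2000.

\bibitem[W]{W} M. Williams. Hyperbolic boundary problems with large oscillatory coefficients: multiple amplification. arXiv:1906.04074.

\end{thebibliography}
\end{document}
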